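\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{example}[definition]{Example}

\newcommand{\Lg}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\st}{\mathsf{start}}
\newcommand{\bt}{\mathsf{t}}
\newcommand{\bfa}{\mathsf{f}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{Suszko's problem: truth-functionality and decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

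\begin{abstract}
\noindent Suszko's reduction brings the number of truth values of a logic down to two, or to three or four for mixed consequence, but it gives up truth-functionality. Chemla and Egr\'e asked for a constructive way to find the least number of values that a truth-functional semantics requires, the \emph{truth-functional rank}. We settle the algorithmic form of this question for logics given by finite non-deterministic matrices. For Tarskian multiple-conclusion consequence, we give a criterion on the truth tables, testable in polynomial time, for the rank to be finite. The rank and an optimal semantics can then be computed. If either reflexivity or transitivity is given up, finiteness of the rank becomes undecidable and $\Sigma^0_1$-complete, although a finite rank can still be computed. For ordinary single-conclusion consequence, it is $\Sigma^0_2$-complete whether the logic of a finite non-deterministic matrix has a finite characteristic matrix, even if only one entry of the tables is non-deterministic. In that setting even a finite rank cannot be computed.
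\end{abstract}

\section{The effective form of Suszko's problem}

How many truth values does a logic need? \citet{Sus77} showed that two are enough for any reflexive, monotonic and transitive consequence relation. A third can become indispensable when the values designated for premises differ from those designated for conclusions, as in the $q$-consequence of \citet{Mal90} and the $p$-consequence of \citet{Fra04}. The picture was completed by \citet{BMW17}, \citet{FR19} and \citet{CE19}: a monotonic logic never needs more than four values, and three suffice if it is reflexive or transitive.

These small numbers have a price, since the value of a formula need no longer be a function of the values of its parts. Chemla and Egr\'e therefore introduce the \emph{truth-functional rank} of a logic, the least number of values in a truth-functional semantics for it. They prove that the bounds 2, 3 and 4 survive for compact logics whose connectives obey invertible Gentzen-style rules. They also show that the rank is unbounded in general, and that merging equivalent values does not always reach it. They close by asking for a constructive reduction that reveals the rank outside that class (their Section~5 and Appendix~C).

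A construction needs a finite input. The standard finite description of a semantics that is not truth-functional is a \emph{non-deterministic matrix}, or Nmatrix, in which an entry of a truth table may offer several values \citep{AL05}. Finite Nmatrices cover the ordinary finite-valued logics and many paraconsistent and non-normal modal logics \citep{AZ11}. The effective form of Suszko's problem is then the following: given finitely many finite Nmatrices, decide whether their logic has finite truth-functional rank, and if so find it.

Proofs that particular logics have no finite matrix go back to \citet{God32} and \citet{Dug40}. For Nmatrices, \citet{AL05} treat the two-valued case, and larger examples have been handled family by family (see for instance \citealp{CFP18}). \citet{CMR18} characterize finite-valued single-conclusion logics by cancellation, local tabularity and finite determinedness, conditions which quantify over all formulae. On the negative side, it is undecidable whether a finite Nmatrix has a theorem, whether it is monadic, and whether two finite Nmatrices have the same single-conclusion logic \citep{FMC22,FCM22,CFM24}. To our knowledge, the decidability of finite-valuedness itself has not been determined.

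We show that there are three different answers, summarized in Table~\ref{tab}. First, for Tarskian multiple-conclusion consequence, the rank is finite exactly when the tables meet two simple conditions. This is a Dugundji-type theorem, with its converse, for all finite Nmatrices, and it yields the requested reduction. Secondly, dropping either reflexivity or transitivity makes the problem undecidable. The boundary of decidability thus coincides with the boundary between logical two-valuedness and logical three- or four-valuedness. Thirdly, for single-conclusion consequence the problem is strictly harder still, even for Tarskian logics.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l|l}
\emph{Consequence} & \emph{Is the rank finite?} & \emph{A finite rank is} & \emph{Results}\\\hline
Multiple-conclusion, pure & polynomial time & computable & \ref{thm:pure}, \ref{cor:rank}\\
Multiple-conclusion, $p$-mixed & $\Sigma^0_1$-complete & computable & \ref{cor:rank}, \ref{thm:mixed}\\
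Multiple-conclusion, $q$-mixed & $\Sigma^0_1$-complete & computable & \ref{cor:rank}, \ref{thm:mixed}\\
Multiple-conclusion, mixed & $\Sigma^0_1$-complete & computable & \ref{cor:rank}, \ref{thm:mixed}\\
Single-conclusion, pure & $\Sigma^0_2$-complete & not computable & \ref{thm:single}, \ref{cor:single}
\end{tabular}
\caption{The truth-functional rank of logics given by finite Nmatrices.}\label{tab}
\end{table}

Section~\ref{sec:frame} fixes the framework. Section~\ref{sec:pure} proves the criterion for Tarskian logics and explains how a finite rank is computed. Sections~\ref{sec:mixed} and~\ref{sec:single} treat mixed consequence and single conclusions. The Appendix contains the comparison algorithm on which the computation of the rank rests.

\section{Framework}\label{sec:frame}

\subsection{Syntactic notions}

A language $\Lg$ is generated from denumerably many atoms by finitely many connectives, possibly 0-ary. A formula without atoms is \emph{closed}. An \emph{argument} is a pair $(\Gamma,\Delta)$ of sets of formulae, finite or infinite.

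\begin{definition}[Logic]
A \emph{logic} is a set $\vdash$ of arguments that is closed under substitutions and under enlarging either side. It is \emph{reflexive} if $F\vdash F$ for all $F$. It is \emph{transitive} if every argument outside $\vdash$ can be enlarged to an argument $(\Gamma,\Delta)$ outside $\vdash$ with $\Gamma\cup\Delta=\Lg$. It is \emph{Tarskian} if it has both properties. Its \emph{single-conclusion fragment} is its restriction to arguments with exactly one conclusion.
\end{definition}

\subsection{Semantic notions}

\begin{definition}[Nmatrix, presentation]
An \emph{Nmatrix} $M$ consists of a finite nonempty set $\V$ of values, two subsets $\D_p$ and $\D_c$, and, for each $r$-ary connective $c$, a table with nonempty entries $c_M(x_1,\dots,x_r)\subseteq\V$. It is a \emph{matrix} if all entries are singletons. It is \emph{$p$-mixed} if $\D_p\subseteq\D_c$, \emph{$q$-mixed} if $\D_c\subseteq\D_p$, and \emph{pure} if $\D_p=\D_c$. In the pure case we write $\D$ and call its members \emph{designated}.

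A \emph{valuation} is a map $v:\Lg\to\V$ with $v(c(F_1,\dots,F_r))\in c_M(v(F_1),\dots,v(F_r))$ throughout. It \emph{refutes} $(\Gamma,\Delta)$ if $v(\Gamma)\subseteq\D_p$ and $v(\Delta)\cap\D_c=\emptyset$.

A \emph{presentation} $\M$ is a finite set of Nmatrices for one language. We write $\Gamma\vdash_\M\Delta$ if no valuation of a member of $\M$ refutes $(\Gamma,\Delta)$. A presentation is \emph{deterministic} if its members are matrices, and \emph{pure} if its members are pure.
\end{definition}

Algorithms receive the language and the full tables as input. We use some standard facts freely \citep{AL05}. An assignment that respects the tables on a set closed under subformulae extends to a valuation. If $v$ is a valuation and $\sigma$ a substitution, then $v\circ\sigma$ is a valuation. The relation $\vdash_\M$ is a compact logic, decidable on finite arguments. It is reflexive if all members of $\M$ are $p$-mixed, and transitive if all are $q$-mixed.

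Presentations also cover the partial Nmatrices of \citet{BLZ13}, where entries may be empty. Indeed the range of a valuation is a set of values to which the tables restrict with nonempty entries, and there are finitely many such restrictions.

\begin{definition}[Status, domination]
The \emph{status} of a value is $1$ if it lies in $\D_p\cap\D_c$, $\#_p$ if it lies only in $\D_p$, $\#_c$ if it lies only in $\D_c$, and $0$ if it lies in neither. Statuses are ordered with $\#_c$ at the bottom, $\#_p$ at the top, and $0,1$ incomparable. For values of possibly different Nmatrices, $x\le y$ compares their statuses. Thus $x\le y$ means that $x\in\D_p$ implies $y\in\D_p$, and $x\notin\D_c$ implies $y\notin\D_c$. A valuation $w$ \emph{dominates} $v$ if $v(F)\le w(F)$ for all $F$.
\end{definition}

\begin{fact}\label{fact:dom}
${\vdash_\N}\subseteq{\vdash_\M}$ iff every valuation of $\M$ is dominated by a valuation of $\N$.
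\end{fact}

\begin{proof}
If $w$ dominates $v$, it refutes whatever $v$ refutes. Conversely, $v$ refutes the argument $(\{F:v(F)\in\D_p\},\{F:v(F)\notin\D_c\})$, and any valuation refuting that argument dominates $v$.
\end{proof}

\subsection{The truth-functional rank}

The next definition restates that of \citet[Section~4.2]{CE19}.

\begin{definition}[Rank]
A \emph{truth-functional semantics} consists of an algebra $A$ for the language, a set of homomorphisms $\Lg\to A$ called \emph{worlds}, and a family of pairs $(\D_p^\lambda,\D_c^\lambda)$ of subsets of $A$. It \emph{characterizes} $\vdash$ if the arguments outside $\vdash$ are exactly those refuted by some world relative to some pair. The \emph{rank} of $\vdash$ is the least size of such an algebra. A logic is \emph{finite-valued} if its rank is finite. The same terms apply to single-conclusion fragments, with attention restricted to their arguments.
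\end{definition}

Call a deterministic presentation \emph{$n$-valued} if it is obtained from an algebra with at most $n$ elements, a set of subalgebras and a family of pairs, by restricting each pair to each of these subalgebras. Up to isomorphism there are finitely many, and they can be listed.

\begin{fact}\label{fact:rank}
A logic, or a single-conclusion fragment, has rank at most $n$ iff it is given by an $n$-valued presentation. It is finite-valued iff it is given by a deterministic presentation.
\end{fact}

\begin{proof}
Given a semantics, take the subalgebras $h(\Lg)$ for $h$ a world. Every homomorphism $g:\Lg\to h(\Lg)$ has the form $h\circ\sigma$. If $g$ refutes $(\Gamma,\Delta)$, then $h$ refutes $(\Gamma[\sigma],\Delta[\sigma])$, so $\Gamma\nvdash\Delta$. Hence the presentation gives the same logic. Conversely, an $n$-valued presentation gives a semantics whose worlds are the homomorphisms into the chosen subalgebras. Finally, any deterministic presentation gives a semantics on the product of its algebras: pull its pairs back along the projections, and take all homomorphisms as worlds.
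\end{proof}

The last step shows that finite-valuedness is unaffected if every homomorphism is required to be a world, as in the \emph{strong rank} of Chemla and Egr\'e.

\section{Reflexive + transitive: a constructive reduction}\label{sec:pure}

\subsection{Settled values}

A choice offered by a table may have no effect on designation, however the formula is later embedded. We first make this precise for a pure Nmatrix $M$.

\begin{definition}[Paths, settled values]
A \emph{step} $e$ is obtained from the table of a connective of positive arity by fixing the values of all arguments but one. It sends each value $x$ to a nonempty set $e(x)$. A \emph{path} $\pi$ is a finite, possibly empty, sequence of steps, and $\pi(x)$ is the set of values reachable from $x$ by taking these steps in order. We write $x\approx y$ if, for every path $\pi$, the values in $\pi(x)\cup\pi(y)$ are all designated or all undesignated. A value $x$ is \emph{settled} if $x\approx x$.
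\end{definition}

\begin{fact}\label{fact:approx}
The relation $\approx$ is symmetric and transitive. If $x\approx y$, then $x'\approx y'$ for every step $e$ and all $x'\in e(x)$, $y'\in e(y)$. The relation is computable in polynomial time.
\end{fact}

\begin{proof}
Transitivity holds because the sets $\pi(x)$ are nonempty. For the second claim, prefix $e$ to a path. For the third, draw an edge from $(x,y)$ to $(x',y')$ whenever $x'\in e(x)$ and $y'\in e(y)$ for some step $e$. Then $x\not\approx y$ iff a pair with exactly one designated coordinate is reachable from $(x,y)$.
\end{proof}

In particular, steps lead from settled values to settled values. The \emph{unary graph} of $M$ has an edge from $x$ to $y$ whenever $y\in s_M(x)$ for a unary connective $s$. The two conditions we need are these:
\begin{itemize}
\item[(A)] If $c$ has arity at least two and $y,y'$ lie in the same entry of $c_M$, then $y\approx y'$. This includes the case $y=y'$.
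\item[(B)] Every value on a cycle of the unary graph, loops included, is settled.
\end{itemize}

\subsection{Finite rank = (A) + (B)}

\begin{theorem}\label{thm:pure}
For a pure presentation $\M$, the following are equivalent.
\begin{itemize}
\item[(i)] $\vdash_\M$ is finite-valued.
\item[(ii)] There is a deterministic presentation such that, for every valuation $v$ of $\M$, one of its valuations $h$ satisfies $h^{-1}(\D_p)=v^{-1}(\D)$.
\item[(iii)] Every member of $\M$ satisfies (A) and (B).
\end{itemize}
Finite-valuedness is therefore decidable in polynomial time. When it holds, each member of $\M$ with $n$ values can be effectively replaced by finitely many pure matrices with at most $n^{(u+1)^n}$ values, where $u$ is the number of unary connectives. One matrix per member suffices if there are no 0-ary connectives.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\N$ be deterministic with ${\vdash_\N}={\vdash_\M}$. By Fact~\ref{fact:dom}, $v$ is dominated by a valuation $h$ of $\N$, and $h$ by a valuation $w$ of $\M$. Since $v$ and $w$ use only the incomparable statuses $0$ and $1$, all three give every formula the same status.

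(ii)$\Rightarrow$(iii). Given a path $\pi$, choose fresh atoms for the fixed arguments of its steps, and assign them the fixed values. Let $\pi[F]$ be the formula obtained from $F$ by applying the corresponding connectives in order. If $F$ has value $x$, we can assign values to the successive new formulae so that $\pi[F]$ receives any prescribed member of $\pi(x)$.

Suppose (A) fails at $y,y'\in c_M(x_1,\dots,x_r)$. For some $\pi$, the set $\pi(y)\cup\pi(y')$ contains a designated and an undesignated value. Take atoms $p_i$ of value $x_1$ and $q_j$ of value $x_2$, for $i,j\in\mathbb N$, and further atoms of values $x_3,\dots,x_r$. Put $F_{ij}=\pi[c(p_i,q_j,\dots)]$. Every compound subformula of $F_{ij}$ contains both $p_i$ and $q_j$, so distinct pairs $(i,j)$ share none. Hence some valuation designates $F_{ij}$ exactly when $i=j$. But the corresponding $h$ has $h(p_i)=h(p_j)$ for some $i\neq j$. Then $h(F_{ii})=h(F_{ji})$, contradicting (ii).

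Suppose (B) fails at $x$. For some $\pi$, the set $\pi(x)$ contains a designated and an undesignated value. Let $X$ consist of an atom $p$ and the atoms chosen for $\pi$. By (ii), valuations induce only finitely many patterns of designation on the formulae over $X$. So there is $d$ such that two patterns agreeing up to depth $d$ are equal. Going round the cycle often enough gives a formula $F$ over $p$, of depth at least $d$, and an assignment to its subformulae under which $F$ has value $x$. Extend this assignment to all formulae over $X$ of depth at most that of $F$. The new formulae in $\pi[F]$ are deeper, so the assignment has one extension designating $\pi[F]$ and another that does not. This contradicts the choice of $d$.

(iii)$\Rightarrow$(i). Let $M\in\M$ have $n$ values, and let $U$ be the set of unary connectives. For a word $w$ over $U$, let $wF$ be the result of applying its letters to $F$, the first letter innermost. A \emph{plan} is a map $a$ from words of length at most $n$ to $\V$ such that $a(ws)\in s_M(a(w))$ whenever $|w|<n$. Its \emph{root} $\rho(a)$ is its value at the empty word. There are at most $n^{(u+1)^n}$ plans, and every value is the root of one.

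Define a matrix on the plans, designating those with designated root. For unary $s$, fix as $s(a)$ a plan $a'$ with $a'(w)=a(sw)$ for $|w|<n$. For $c$ of arity $r\geq2$, fix as $c(a_1,\dots,a_r)$ a plan with root in $c_M(\rho a_1,\dots,\rho a_r)$. Each 0-ary connective $c$ receives a plan with root in $c_M$, and we take one matrix for each way of making these last choices. If $h$ is a valuation of one of these matrices, $\rho\circ h$ is a valuation of $M$ designating the same formulae.

Conversely, let $v$ be a valuation of $M$. For $G$ an atom or a 0-ary connective, let $h(G)$ be the plan $w\mapsto v(wG)$. This determines one of our matrices and a valuation $h$ of it. By the definition of the unary operations,
\[\rho h(wG)=v(wG)\qquad\text{whenever }|w|\le n.\]
Call a formula \emph{short} if it is such a $wG$ with $|w|<n$. We show by induction that $\rho h(F)\approx v(F)$ for every other formula $F$.
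\begin{itemize}
\item If $F=wG$ with $|w|=n$, the two values are equal. The $n+1$ values that $v$ takes along $w$ contain a repetition. By (B) one of them is settled, and hence so is the last.
\item If $F=s(F')$ with $F'$ not short, apply Fact~\ref{fact:approx}.
\item If $F=c(F_1,\dots,F_r)$ with $r\geq2$, the tuples $(v(F_i))_i$ and $(\rho h(F_i))_i$ are equal or $\approx$-related in each coordinate. If the tuples are equal, apply (A). Otherwise change the differing coordinates one at a time, and apply Fact~\ref{fact:approx} and transitivity.
\end{itemize}
Thus $h$ and $v$ designate the same formulae, and Fact~\ref{fact:dom} shows that our matrices present $\vdash_M$.
\end{proof}

The argument for (A) is a pigeonhole argument in the manner of G\"odel and Dugundji. The matrices of plans are rexpansions in the sense of \citet{AZo19}. Values that record a finite look-ahead along unary connectives were used, for another purpose, by \citet{CM21}.

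The decision procedure extends to any presentation whose logic is Tarskian, although the preliminary step need not take polynomial time. Reflexivity excludes the status $\#_p$. By transitivity, every refutable argument is refuted by a valuation avoiding $\#_c$. So the restrictions of the given Nmatrices to sets of values of status $0$ or $1$, wherever their entries are nonempty, form a pure presentation of the same logic.

\subsection{Consequences and examples}

Say that a pure presentation \emph{has a disjunction} if there is a formula $J(p,q)$ such that every valuation designates $J(F,G)$ exactly when it designates $F$ or $G$. This is so whenever disjunction or the conditional behaves classically with respect to designation.

\begin{corollary}\label{cor:disj}
If a pure presentation has a disjunction, its single-conclusion fragment is finite-valued iff its members satisfy (A) and (B).
\end{corollary}

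\begin{proof}
One direction is immediate. For the other, let a deterministic $\N$ give the single-conclusion fragment. We verify (ii). Let $v$ be a valuation and $\Gamma=v^{-1}(\D)$. The case $\Gamma=\Lg$ is covered by adding a one-element matrix. Otherwise let $\Delta$ be finite, nonempty and disjoint from $\Gamma$, and let $G$ be its iterated disjunction. Since $\Gamma\nvdash G$, some valuation $h$ of $\N$ has $h(\Gamma)\subseteq\D_p$ and $h(G)\notin\D_c$. For $F\in\Delta$ we have $\Gamma,F\vdash G$, so $h(F)\notin\D_p$. The valuations of $\N$ form a compact space. Hence a single $h$ has $h(\Gamma)\subseteq\D_p$ and $h(F)\notin\D_p$ for all $F\notin\Gamma$.
\end{proof}

\begin{example}
In the four-valued modal Nmatrix of \citet{Kea81}, as tabulated by \citet{CFM24}, the entry $t\vee t$ is $\{t,T\}$. The values of $\Box t$ are undesignated and those of $\Box T$ are designated. So (A) fails, and the logic is not finite-valued, with multiple or with single conclusions. Likewise, in an Nmatrix with one designated and one undesignated value, a non-deterministic entry of positive arity violates (A) or (B). This is the multiple-conclusion form of the two-valued theorem of \citet{AL05}.
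\end{example}

\begin{example}
The doubly exponential growth in Theorem~\ref{thm:pure} is unavoidable. Take values $a_1,\dots,a_k,0,1$, with only $1$ designated, and two unary connectives with the same table: $a_i\mapsto\{a_{i+1}\}$ for $i<k$, $a_k\mapsto\{0,1\}$, and $0,1\mapsto\{0\}$. Conditions (A) and (B) hold. For each of the $2^{2^k}$ maps $f$ from words of length $k$ to $\{0,1\}$, take an atom $p_f$. One valuation gives all these atoms the value $a_1$ and gives each $wp_f$ the value $f(w)$. By the proof of (i)$\Rightarrow$(ii), every deterministic presentation has a valuation with the same statuses, which must separate all the $p_f$. So the rank is at least $2^{2^k}$.
\end{example}

\subsection{Reaching the rank}

The matrix of plans need not be the smallest. To reach the rank we use the following theorem, which holds for arbitrary mixed presentations and is proved in the Appendix.

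\begin{theorem}\label{thm:compare}
Given a presentation $\M$ and a deterministic presentation $\N$, it is decidable whether ${\vdash_\M}={\vdash_\N}$.
\end{theorem}

\begin{corollary}\label{cor:rank}
Given $\M$ and $n$, it is decidable whether $\vdash_\M$ has rank at most $n$. Hence finite-valuedness is a $\Sigma^0_1$ property of presentations, and whenever the rank is finite it can be computed, together with a semantics attaining it.
\end{corollary}

\begin{proof}
Compare $\M$ with every $n$-valued presentation (Fact~\ref{fact:rank}), and then let $n$ increase.
\end{proof}

For Tarskian logics, Theorem~\ref{thm:pure} and Corollary~\ref{cor:rank} together give an algorithm that always terminates. It returns either an optimal truth-functional semantics or the verdict that no finite one exists.

\section{Without reflexivity or transitivity: undecidability}\label{sec:mixed}

In the pure case, no valuation can be dominated by one with different statuses, so a truth-functional semantics must reproduce them all. With a third status, a few valuations may dominate infinitely many others. We show that there is no algorithm to tell when this happens.

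Chemla and Egr\'e call a logic \emph{permeable} if moving premises to the conclusion side always preserves validity, or if moving conclusions to the premise side always does. Our logics avoid this degeneracy.

\begin{theorem}\label{thm:mixed}
Let $S$ be one of $\{0,1,\#_c\}$, $\{0,1,\#_p\}$ and $\{0,1,\#_p,\#_c\}$. For Nmatrices $M$ with statuses in $S$, it is $\Sigma^0_1$-complete whether $\vdash_M$ is finite-valued. Hardness holds for non-permeable logics that are, respectively, reflexive but not transitive, transitive but not reflexive, and neither.
\end{theorem}

\subsection{Pictures}

A \emph{tile system} is a finite set $T$ with relations $R_1,R_2\subseteq T^2$. A \emph{picture of size $k$} is a map $f:\{0,\dots,k\}^2\to T$. We allow $k=\infty$, with domain $\mathbb N^2$. Put $e_1=(1,0)$ and $e_2=(0,1)$. A \emph{fault} of $f$ is a cell $(i,j)$ with $i,j<k$, together with a direction $d\in\{1,2\}$, such that $(f(i,j),f((i,j)+e_d))\notin R_d$. A \emph{tiling} is an infinite picture without faults.

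The set of tile systems without a tiling is $\Sigma^0_1$-complete (\citealp{Ber66}; by compactness, the quadrant can be tiled iff the plane can). We add to $T$ a \emph{blank} tile related to nothing. This does not affect the existence of a tiling, and ensures $|T|\geq2$. Call a picture \emph{admissible} if it is infinite or has a fault.

Choose statuses $\lo<\hi$ in $S$. The language has 0-ary connectives $z$ and $k_\sigma$ for $\sigma\in S$, unary connectives $s$ and $t_\tau$ for $\tau\in T$, and a binary connective $g$. The values of $M$ are:
\begin{itemize}
\item a \emph{flag} $[\sigma]$ of status $\sigma$, for each $\sigma\in S$;
\item the tiles, and a value $\Omega$;
\item the triples $(\varepsilon,\alpha,\beta)$, where $\varepsilon=(d,\tau,\tau')$ with $(\tau,\tau')\notin R_d$, and $\alpha,\beta\in\{0,1,2,3\}$.
\end{itemize}
All values other than the flags have status $\hi$. We call $\alpha,\beta$ \emph{phases}. A phase may advance by $0\to0$, $0\to1$, $1\to2$, $2\to3$ or $3\to3$. The tables are as follows.
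\begin{itemize}
\item $k_\sigma$ has value $[\sigma]$, and $z$ may take any triple with both phases in $\{0,1\}$.
\item $s(\varepsilon,\alpha,\beta)$ consists of the triples $(\varepsilon,\alpha',\beta')$ with $\alpha\to\alpha'$ and $\beta\to\beta'$, and also of $\Omega$ if $\alpha,\beta\geq2$.
\item For $\varepsilon=(d,\tau,\tau')$, the entry $g((\varepsilon,\alpha,\beta),(\varepsilon',\alpha',\beta'))$ is $\{\tau\}$ if $(\alpha,\beta')=(1,1)$, is $\{\tau'\}$ if $(\alpha,\beta')=(1,1)+e_d$, and is $T$ otherwise.
\item $t_\tau(\tau')=\{[\lo]\}$ for distinct tiles $\tau,\tau'$.
\item Every other entry is $\{\Omega\}$.
\end{itemize}
Write $\bar n$ for $s^n(z)$. The idea is that the numerals may escape to $\Omega$ only after their phases have located a fault.

\begin{lemma}\label{lem:pic}
Every valuation $v$ determines an admissible picture $f_v$, and every admissible picture arises in this way. Moreover, $v(F)\le w(F)$ for all closed $F$ iff $f_w$ is a restriction of $f_v$.
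\end{lemma}

\begin{proof}
For some $k\le\infty$, the numerals $\bar n$ with $n\le k$ receive triples, all with the same $\varepsilon=(d,\tau,\tau')$, and the later numerals receive $\Omega$. Put $f_v(i,j)=v(g(\bar i,\bar j))$ for $i,j\le k$. If $k$ is finite, both phases at $\bar k$ are at least $2$. So the first phase equals $1$ at a unique $i<k$, and the second at a unique $j<k$. Then $f_v(i,j)=\tau$ and $f_v((i,j)+e_d)=\tau'$, which is a fault.

Conversely, an infinite picture is obtained by keeping both phases at $0$. A finite picture with a fault is obtained by choosing $\varepsilon$ and the phases to match that fault, since the other cells are then unconstrained.

Apart from the $k_\sigma$, whose values are fixed, a closed formula has status $\hi$ unless it is $t_\tau(g(\bar i,\bar j))$ with $(i,j)$ in the domain of $f_v$ and $\tau\neq f_v(i,j)$. In that case it has status $\lo$. As $|T|\geq2$, the last claim follows.
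\end{proof}

\subsection{Finite rank = no tiling}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Membership in $\Sigma^0_1$ is Corollary~\ref{cor:rank}. We show that $\vdash_M$ is finite-valued iff there is no tiling.

($\Leftarrow$) By K\"onig's lemma there is a finite $K$ such that every picture of size $K$ has a fault. For each admissible picture $f$ of size at most $K$, choose a valuation $w$ with $f_w=f$. Let $C$ be the set of closed formulae $F$ with $w(F)\neq\Omega$. It is finite and closed under subformulae. Define a matrix $N_f$ on $C\cup\{\Omega\}$. A connective applied to members of $C$ returns the corresponding formula if that formula is in $C$, and returns $\Omega$ in all other cases. Each $F\in C$ has the status of $w(F)$, and $\Omega$ has status $\hi$. Composing with $w$, and leaving $\Omega$ fixed, turns any valuation of $N_f$ into a valuation of $M$ with the same statuses.

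Now let $v$ be any valuation of $M$. Let $f$ be $f_v$ if its size is at most $K$, and otherwise its restriction to size $K$. In both cases $f$ is admissible. Let $h$ be the valuation of $N_f$ sending each atom $p$ to $k_\sigma$, where $\sigma$ is the status of $v(p)$. Then $h$ dominates $v$ on atoms by construction, and on closed formulae by Lemma~\ref{lem:pic}. A compound formula containing an atom has value $\Omega$ under $h$, and has status $\hi$ or $\lo$ under $v$. So $h$ dominates $v$. By Fact~\ref{fact:dom}, the finitely many $N_f$ present $\vdash_M$.

($\Rightarrow$) Suppose a deterministic $\N$ presents $\vdash_M$. All valuations of a given matrix agree on closed formulae. By Fact~\ref{fact:dom}, used in both directions, finitely many valuations of $M$ therefore suffice to dominate all the others on closed formulae. By Lemma~\ref{lem:pic}, there is a finite set of admissible pictures such that every admissible picture extends one of them.

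Suppose there is a tiling $f$. It contains no blank. Let $f_n$ be $f$ with a blank put at $(n,n)$. An admissible restriction of $f_n$ is infinite or has a fault, so its domain contains $(n,n)$. That cell is its only blank. Hence no admissible picture is a restriction of two different $f_n$, a contradiction.

It remains to check the structural properties. We have $k_0\vdash\emptyset$ but $\emptyset\nvdash k_0$, and $\emptyset\vdash k_1$ but $k_1\nvdash\emptyset$. So the logic is non-permeable. If $\#_p\in S$, then $k_{\#_p}\nvdash k_{\#_p}$, and otherwise $M$ is $p$-mixed. If $\#_c\in S$, then $k_{\#_c}\vdash\emptyset$ and $\emptyset\vdash k_{\#_c}$ although $\emptyset\nvdash\emptyset$, so transitivity fails. Otherwise $M$ is $q$-mixed.
\end{proof}

By the exact rank theorem of \citet[Section~4.1]{CE19}, these three families of logics have mixed Suszko rank $3$, $3$ and $4$.

\begin{corollary}
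In each of the three cases, no computable function of $M$ bounds the rank of $\vdash_M$ whenever that rank is finite.
\end{corollary}

\begin{proof}
With Corollary~\ref{cor:rank}, such a bound would decide finite-valuedness.
\end{proof}

\section{Single conclusions: one level higher}\label{sec:single}

Most work on matrices concerns Tarskian consequence with a single conclusion. Corollary~\ref{cor:disj} decides finite-valuedness there in the presence of a disjunction. Without that hypothesis the problem is harder than all those considered so far.

\begin{theorem}\label{thm:single}
It is $\Sigma^0_2$-complete whether the single-conclusion fragment of $\vdash_M$ is finite-valued. Hardness holds for pure Nmatrices $M$ with no 0-ary connective and exactly one non-deterministic entry. The same is true of the question whether that fragment is characterized by a single finite pure matrix.
\end{theorem}

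\subsection{Counter machines and records}

A \emph{counter machine} has finitely many states, including an initial state $q_0$ and a final state $q_f$, a finite set $K$ of counters, and finitely many transitions $\delta=(q,\mathit{op},q')$. Here $\mathit{op}$ is $\mathrm{inc}_j$, $\mathrm{dec}_j$ or $\mathrm{zero}_j$, with $j\in K$. An \emph{itinerary} is a sequence of consecutive transitions from $q_0$ to $q_f$. It is an \emph{accepting run} if it can be executed starting with all counters empty, where $\mathrm{dec}_j$ requires a nonempty counter and $\mathrm{zero}_j$ an empty one.

It is $\Sigma^0_2$-hard whether a machine has finitely many accepting runs. Indeed a machine can load an arbitrary number into a counter and then deterministically simulate a given program on it \citep{Min67}, and the set of programs with finite domain is $\Sigma^0_2$-complete \citep{Soa87}.

We think of a counter as holding named tokens. The \emph{monitor} is a finite automaton that follows one token. Its states are the subsets of $K$ and an absorbing state $\err$, and it starts at $\emptyset$. It reads operations, each of which is marked or unmarked. From a state $X\subseteq K$ it moves as follows.
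\begin{itemize}
\item On $\mathrm{zero}_j$, it goes to $\err$ if $j\in X$, and otherwise stays.
\item On a marked $\mathrm{inc}_j$, it goes to $\err$ if $j\in X$, and otherwise to $X\cup\{j\}$.
\item On a marked $\mathrm{dec}_j$, it goes to $\err$ if $j\notin X$, and otherwise to $X\setminus\{j\}$.
\item On an unmarked increment or decrement, it stays.
\end{itemize}
If nothing is marked, it never reaches $\err$.

Our language has unary connectives $\neg$ and $\st$, a binary connective $E$, and a binary connective for each transition $\delta$. A \emph{record} is a formula
\[\delta_k(\dots\delta_2(\delta_1(\st(p_0),p_1),p_2)\dots,p_k),\]
where $\delta_1,\dots,\delta_k$ is an itinerary and the $p_i$ are atoms, not necessarily distinct. The \emph{monitor for $p$} reads the operations of the itinerary, the $i$th being marked iff $p_i=p$. The record is \emph{correct} if no atom's monitor reaches $\err$.

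\begin{lemma}\label{lem:rec}
The itinerary of a correct record is an accepting run. Every accepting run of length $k$ is the itinerary of a correct record with at least $k/2$ distinct atoms. Hence the number of distinct atoms in correct records is bounded iff there are finitely many accepting runs.
\end{lemma}

\begin{proof}
Along a correct record, induction shows that each operation can be executed and that counter $j$ holds the number of atoms whose monitor state contains $j$. Conversely, given an accepting run, use a fresh atom for each increment and each zero test. For each $\mathrm{dec}_j$, reuse the atom of an earlier $\mathrm{inc}_j$ that has not yet been reused. The resulting record is correct, and at most half of the operations are decrements. The last claim follows because there are finitely many runs of each length.
\end{proof}

Coding counters by named tokens is familiar from automata on data words \citep{DL09}, and is close to the method of \citet{Mar07}. Counter machines and absorbing values were brought to Nmatrices by \citet{FCM22}. The additional task here is to control every invalid argument of the resulting logic, so as to obtain a finite matrix in the positive case.

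\subsection{The Nmatrix of a machine}

The values of $M$ are:
\begin{itemize}
\item the \emph{data} $o$, $u$, $m_\bt$, $m_\bfa$ (open, unmarked, and two marks);
\item the \emph{bits} $\bt$, $\bfa$, and a value $\top$;
\item the pairs $(q,o)$ and $(q,X)$, for $q$ a state of the machine and $X$ a state of the monitor.
\end{itemize}
The undesignated values are $\bfa$, $(q_f,o)$ and $(q_f,\err)$. Omitting braces around singletons, and with $b$ ranging over bits and $x$ over $\{u,m_\bt,m_\bfa\}$, the tables are
\[E(o,o)=\{\bt,\bfa\},\qquad E(m_b,m_b)=b,\qquad \neg\bt=\bfa,\qquad\neg\bfa=\bt,\]
\[\st(o)=(q_0,o),\qquad\st(x)=(q_0,\emptyset),\]
and, for $\delta=(q,\mathit{op},q')$,
\[\delta((q,o),o)=(q',o),\qquad\delta((q,X),x)=(q',X').\]
Here $X'$ is the state reached by the monitor from $X$ on reading $\mathit{op}$, marked iff $x\neq u$. Every other entry is $\top$. In particular $\top$ is absorbing, and only atoms can take data as values.

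\begin{lemma}\label{lem:lower}
If a correct record has $n$ distinct atoms, the single-conclusion fragment of $\vdash_M$ has rank at least $n$.
\end{lemma}

\begin{proof}
Let $H$ be the record, list its distinct atoms as $r_1,\dots,r_n$, and put
\[\Gamma=\{E(r_i,r_j):i\neq j\}\cup\{\neg E(r_i,r_i):i\le n\}.\]
Give every atom the value $o$, and give $E(r_i,r_j)$ the value $\bt$ iff $i\neq j$. Then $H$ has value $(q_f,o)$, so $\Gamma\nvdash_M H$.

In a truth-functional semantics with fewer than $n$ values, a world $h$ refuting this argument has $h(r_i)=h(r_j)$ for some $i\neq j$. Let $\sigma$ replace $r_j$ by $r_i$. Then $h\circ\sigma=h$, so $\Gamma[\sigma]\nvdash_M H[\sigma]$. Composing a refuting valuation with $\sigma$, we obtain a valuation $v$ of $M$ that designates all of $\Gamma$, does not designate $H$, and satisfies $v(E(r_i,r_j))=v(E(r_i,r_i))$. There are two cases.
\begin{itemize}
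\item $v(H)=(q_f,o)$. Then all atoms of $H$ have value $o$. Since $\Gamma$ is designated, $v(E(r_i,r_j))=\bt$ and $v(E(r_i,r_i))=\bfa$, a contradiction.
\item $v(H)=(q_f,\err)$. Then all atoms of $H$ have values in $\{u,m_\bt,m_\bfa\}$. None has value $m_\bt$, because of the premises $\neg E(r_k,r_k)$. At most one has value $m_\bfa$, because of the premises $E(r_k,r_l)$. So the second coordinate of $v(H)$ is the final state of the monitor for a single atom, or of the monitor with nothing marked. It cannot be $\err$, since $H$ is correct.\qedhere
\end{itemize}
\end{proof}

For the converse, let $G_n$ be the disjoint union of all directed graphs on at most $n$ vertices, with loops allowed. Let $N_n$ be obtained from $M$ by replacing $o$, as a value for atoms, with the vertices of $G_n$. Each vertex behaves as $o$ does, except that $E(a,a')$ is $\bt$ if there is an edge from $a$ to $a'$, and $\bfa$ otherwise. Then $N_n$ is a finite pure matrix. Collapsing the vertices to $o$ turns its valuations into valuations of $M$. Every valuation of $M$ that gives the value $o$ to at most $n$ atoms arises in this way.

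\begin{lemma}\label{lem:upper}
If $n\geq2$ and every correct record has at most $n$ distinct atoms, then $\vdash_M$ and $\vdash_{N_n}$ have the same single-conclusion fragment.
\end{lemma}

\begin{proof}
Let $v$ be a valuation of $M$ that does not designate $H$. It suffices to find a valuation $w$ of $M$ such that $w$ gives the value $o$ to at most $n$ atoms, $w$ does not designate $H$, and every formula undesignated by $w$ is undesignated by $v$. Call an atom \emph{open} if $v$ gives it the value $o$.

If $H$ contains at most $n$ open atoms, let $w$ agree with $v$ on the formulae whose atoms all occur in $H$, and give the value $\top$ to all others. This meets the requirements.

Suppose $H$ contains more than $n$ open atoms. A formula whose value is a bit has at most two atoms, and a formula whose value is $(q_f,\err)$ has no open atom. So $v(H)=(q_f,o)$. Consequently
\[H=\delta_k(\dots\delta_1(H_0,p_1)\dots,p_k),\]
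where the $p_i$ are open, and $H_0$ is either $\st(p_0)$ with $p_0$ open, or an atom with a value $(q,o)$. We single out one atom and assign its $w$-value as follows.
\begin{itemize}
\item If $H_0=\st(p_0)$, then $H$ is a record with more than $n$ atoms, so it is not correct. Choose an atom $p$ of $H$ whose monitor reaches $\err$. Put $w(p)=m_b$, where $b=v(E(p,p))$.
\item If $H_0$ is an atom with $v(H_0)=(q,o)$, put $w(H_0)=(q,\err)$.
\end{itemize}
In both cases give the remaining open atoms the value $u$, and all other atoms the value $\top$. No atom now has value $o$, so this determines $w$. In both cases $w(H)=(q_f,\err)$.

A formula receives a bit under $w$ only in the first case, and only if it is $E(p,p)$ preceded by some number of negations. It then receives the same bit under $v$. No formula has a value $(q',o)$ under $w$. Finally, induction on $F$ shows that $w(F)=(q',X)$ implies $v(F)=(q',o)$, because every atom with a datum as its $w$-value is open. Thus every formula undesignated by $w$ is undesignated by $v$.
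\end{proof}

\subsection{Finite rank = finitely many accepting runs}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Fact~\ref{fact:rank} and compactness, the fragment is finite-valued iff some deterministic presentation agrees with $M$ on all finite single-conclusion arguments. This is a $\Sigma^0_2$ condition, and it remains one if the presentation must be a single pure matrix.

If the machine has finitely many accepting runs, Lemmas~\ref{lem:rec} and~\ref{lem:upper} give a single finite pure matrix for the fragment. If it has infinitely many, Lemmas~\ref{lem:rec} and~\ref{lem:lower} show that the rank is infinite.
\end{proof}

The construction also shows that Theorem~\ref{thm:compare} and Corollary~\ref{cor:rank} fail for single conclusions. Part (a) below strengthens the theorem of \citet{CFM24}: equivalence is undecidable even if one of the two Nmatrices is deterministic.

\begin{corollary}\label{cor:single}
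(a) It is $\Pi^0_1$-complete whether a given pure Nmatrix and a given pure matrix have the same single-conclusion logic. (b) No algorithm computes the rank of the single-conclusion logic of a pure Nmatrix on all inputs for which that rank is finite.
\end{corollary}

\begin{proof}
(a) The condition is $\Pi^0_1$ by compactness. Given a program, take a machine that loads an arbitrary number, ignores it, and simulates the program. If the program does not halt, there is no correct record, and $M$ agrees with $N_2$. If it halts, there are infinitely many accepting runs, and $M$ agrees with no finite matrix.

(b) Take a machine that simply simulates the program. It has at most one accepting run, so the rank is a finite number $n$. By Lemmas~\ref{lem:rec} and~\ref{lem:lower}, an accepting run has length at most $2n$. Computing $n$ would therefore decide halting.
\end{proof}

\section{Conclusions}

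We asked when the truth-functionality lost in a Suszko reduction can be recovered with finitely many values, and whether the least such number can be found. For logics given by finite Nmatrices, the answer follows the structural properties that determine the Suszko rank.

For reflexive and transitive multiple-conclusion logics, the constructive reduction sought by Chemla and Egr\'e exists. Two conditions on the tables decide whether a finite truth-functional semantics is available, and an optimal one can then be computed. Without reflexivity, or without transitivity, a finite optimum can still be found when it exists, but no algorithm decides whether it does. With single conclusions, even a finite optimum cannot be computed. No algorithmic reduction can therefore reveal the rank of every logic, even among compact, decidable, finitely presented ones.

Two questions remain. Our reduction for mixed consequence depends on closed formulae, and we have not determined whether that problem is decidable for languages without 0-ary connectives. And although the exact rank is computable for Tarskian multiple-conclusion logics, we have not determined the complexity of computing it.

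\appendix
\section{Comparing a presentation with a deterministic one}

We prove Theorem~\ref{thm:compare}. By Fact~\ref{fact:dom}, it suffices to decide domination in each direction. Write $A_N$ for the set of values of $N\in\N$.

\subsection{Dominating a matrix}

\begin{lemma}
Every valuation of a matrix $N$ is dominated by a valuation of $\M$ iff, for some $M\in\M$ with set of values $\V$, there is $R\subseteq A_N\times\V$ such that:
\begin{itemize}
\item $a\le x$ for all $(a,x)\in R$, and every $a\in A_N$ occurs in some pair of $R$;
\item for every connective $c$ and all $(a_1,x_1),\dots,(a_r,x_r)\in R$, some $y\in c_M(x_1,\dots,x_r)$ has $(c_N(a_1,\dots,a_r),y)\in R$.
\end{itemize}
\end{lemma}

\begin{proof}
($\Rightarrow$) Let $h$ map the atoms onto $A_N$, let $v$ dominate $h$, and put $R=\{(h(F),v(F)):F\in\Lg\}$. ($\Leftarrow$) Given $h$, choose $v(F)$ by induction so that $(h(F),v(F))\in R$.
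\end{proof}

There are finitely many candidates for $R$, so this direction is decidable.

\subsection{Dominating an Nmatrix}

Fix $M\in\M$, with set of values $\V$. The difficulty is that a valuation of $M$ makes infinitely many choices, and the dominating valuation may depend on all of them. We show that it cannot usefully depend on the choices made at formulae with two or more atoms.

\begin{definition}[Guards]
A \emph{guard} consists of a matrix $N\in\N$ and three sets $R_0,R_1,R_2\subseteq\V\times A_N$ such that:
\begin{itemize}
\item[(G1)] $x\le a$ for all $(x,a)\in R_0\cup R_1\cup R_2$;
\item[(G2)] if $(x_i,a_i)\in R_{k_i}$ for $i\le r$, with $k_1+\dots+k_r\geq2$, and $y\in c_M(x_1,\dots,x_r)$, then $(y,c_N(a_1,\dots,a_r))\in R_2$.
\end{itemize}
A valuation $v$ of $M$ \emph{passes} the guard if, for some valuation $h$ of $N$, the pair $(v(F),h(F))$ lies in $R_0$ for every closed $F$, and in $R_1$ for every $F$ with exactly one distinct atom.
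\end{definition}

Let $\gamma$ be the number of guards, which is finite, and let $X$ be a set of $\gamma+1$ atoms. Passing a guard amounts to one condition on closed formulae and a separate condition for each atom $p$, concerning the choice of $h(p)$. So if $v$ passes no guard, at most one atom per guard is needed to witness this. After renaming atoms, the restriction of $v$ to the formulae over $X$ already passes no guard.

The next proof uses the theorem of \citet{HJ63}: for all $\ell$ and $m$ there is $d$ such that every $m$-colouring of $\{1,\dots,\ell\}^d$ has a monochromatic combinatorial line. Two distinct lines share at most one point. Sparse hypergraphs are used in a similar way by \citet{FV98}.

\begin{lemma}\label{lem:guard}
Every valuation of $M$ is dominated by a valuation of $\N$ iff every valuation of $M$ passes some guard.
\end{lemma}

\begin{proof}
($\Leftarrow$) Let $v$ pass a guard by means of $h$. By induction and (G2), $(v(F),h(F))\in R_2$ whenever $F$ has at least two distinct atoms. By (G1), $h$ dominates $v$.

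($\Rightarrow$) Suppose the restriction of $v$ to the formulae over $X$ passes no guard. We construct a valuation $v^*$ that nothing in $\N$ dominates.

Fix $N\in\N$ and an assignment $\eta:X\to A_N$, extended homomorphically. Let $R_0$ and $R_1$ be the sets of pairs $(v(F),\eta(F))$ for $F$ over $X$ with no atom and with exactly one atom, respectively. Let $R_2$ be the least set satisfying (G2). These sets do not form a guard, since $v$ would pass it. So one of them contains a pair $(x,a)$ with $x\not\le a$.

Introduce copies $p^i$ of the atoms $p\in X$, where $i$ is an \emph{index}. A \emph{gadget} for a pair $(x,a)$ is a formula $G$ in such copies, with an assignment to its subformulae that respects the tables of $M$, such that:
\begin{itemize}
\item distinct atoms of $G$ have distinct indices;
\item closed subformulae have their $v$-values, and a subformula $F(p^i)$ with exactly one atom has the value $v(F(p))$;
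\item $G$ has value $x$, and evaluates to $a$ in $N$ when each $p^i$ is sent to $\eta(p)$.
\end{itemize}
Every pair in $R_0$ has a closed gadget, and every pair in $R_1$ has a gadget with one atom. Every pair in $R_2$ has a gadget with at least two atoms, by induction on its generation through (G2). To see this, take gadgets $G_1,\dots,G_r$ for the pairs $(x_i,a_i)$ on disjoint sets of indices. They share only closed subformulae, and we may give $c(G_1,\dots,G_r)$ the value $y$.

For each $(N,\eta)$, choose a gadget $G_{N,\eta}$ for a pair with $x\not\le a$. Place these finitely many gadgets on disjoint subsets of $\{1,\dots,\ell\}$, with $\ell\geq2$. Choose $d$ by the Hales--Jewett theorem for $\max_N|A_N|^{|X|}$ colours. Now use the points of $\{1,\dots,\ell\}^d$ as indices, and copy all the gadgets onto every line, through the natural bijection between $\{1,\dots,\ell\}$ and that line.

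The assignments on these copies are compatible. Subformulae with at most one atom have the values dictated by $v$. A subformula with two or more atoms involves two distinct points, so it belongs to only one line, and to only one gadget on that line. Hence the assignments extend to a valuation $v^*$ of $M$.

Let $h$ be any valuation of any $N\in\N$. Colour each point $i$ by the assignment $p\mapsto h(p^i)$. Some line is monochromatic, say of colour $\eta$. The copy of $G_{N,\eta}$ on that line has value $x$ under $v^*$ and value $a$ under $h$, where $x\not\le a$. So $h$ does not dominate $v^*$.
\end{proof}

To finish, we use the decidability of emptiness for generalized tree set automata (\citealp{GTT99}; see also \citealp[Chapter~5]{TATA}), in the following form. Suppose we are given a finite set of function symbols, non-deterministic tables for them over a finite set $Q$, and a family of subsets of $Q$. Then it is decidable whether some map from the ground terms to $Q$ respects the tables and has its range in that family.

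Treat the atoms of $X$ as constants. Let $Q$ consist of the triples $(x,Y,(t_N)_{N\in\N})$, where $x\in\V$, $Y\subseteq X$, and $t_N:A_N^X\to A_N$. Let the tables follow $M$ in the first coordinate, with atoms free to take any value. In the other coordinates, let them compute deterministically the set of atoms of a formula and its term function in each $N$. The maps respecting these tables correspond exactly to the valuations of $M$ on the formulae over $X$.

The range of such a map determines, for every $N$ and $\eta:X\to A_N$, the pairs $(v(F),\eta(F))$ realized by formulae with no atom and with one atom. It therefore determines whether a guard is passed. So we can decide whether some valuation passes no guard. By Lemma~\ref{lem:guard}, this decides the second direction of domination and completes the proof of Theorem~\ref{thm:compare}.\hfill$\square$

\end{document}
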